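\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NORMAL}{\mathrm{NORMAL}}
\newcommand{\STAR}{\mathrm{STAR}}
\newcommand{\HUB}{\mathrm{HUB}}
\newcommand{\CLIQUE}{\mathrm{CLIQUE}}
\newcommand{\DEV}{\mathrm{DEV}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

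\title[Moderate deviations of triangle counts]{Moderate deviations of triangle counts in $G(n,m)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarado, Gon\c{c}alves de Oliveira and Griffiths found, up to a constant factor, the excess of triangles which has probability $e^{-b}$ in the random graph $G(n,m)$, for essentially all $b$ and all densities above $Cn^{-1/2}(\log n)^{1/2}$. We give a short proof of their theorem, which also covers all densities above $n^{-1+\eps}$. The upper bound comes from writing the conditioned random graph as a martingale plus a small correction. The lower bound in the normal regime comes from a switching argument.
\end{abstract}

\maketitle

\section{Introduction}

A random graph may have too many triangles for several reasons, and the most likely reason depends on the size of the excess. In the model $G(n,m)$, where $G_m$ is a uniformly random graph with $n$ vertices and $m$ edges, a surplus of edges is ruled out. Alvarado, Gon\c{c}alves de Oliveira and Griffiths~\cite{AOG} showed that four causes then account for the whole upper tail, up to constant factors. The purpose of this article is to give a simpler proof of their theorem.

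\subsection{The result for triangle counts in $G(n,m)$}

We keep the notation of~\cite{AOG}. Thus $N:=\binom n2$, the density is $t:=m/N$, and $\ell:=\log(1/t)$. Logarithms are natural and $(n)_j$ is the falling factorial. We write $N_\triangle(G)$ for the number of labelled triangles in $G$, so that each triangle counts six times. For a graph $G$ with $m$ edges we put
\[
D_\triangle(G)\,:=\,N_\triangle(G)-\E N_\triangle(G_m)\,.
\]
The quantity of interest is
\[
\DEV_\triangle(b,t)\,:=\,\min\big\{a\,:\,\pr{D_\triangle(G_m)>a}\le e^{-b}\big\}\,.
\]

The four causes are a Gaussian fluctuation, one vertex of large degree, a set of vertices of linear degree, and a clique. At probability $e^{-b}$ they produce deviations of order
\begin{align*}
\NORMAL(b,t)&:=b^{1/2}t^{3/2}n^{3/2}\,, & \STAR(b,t)&:=\frac{b^2t}{\ell^2}\,1_{b\le n\ell}\,,\\
\HUB(b,t)&:=\frac{btn}{\ell}\,1_{b\ge n\ell}\,, & \CLIQUE(b,t)&:=\frac{b^{3/2}}{\ell^{3/2}}\,.
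\end{align*}
We write $M(b,t)$ for the largest of these numbers.

\begin{theorem}\label{thm:main}
For each $\eps\in(0,1)$ there are positive constants $c,C,n_0$ such that
\[
cM(b,t)\,\le\,\DEV_\triangle(b,t)\,\le\,CM(b,t)
\]
whenever $n\ge n_0$, $n^{-1+\eps}\le t\le 1/2$ and $3\log n\le b\le tn^2\ell$.
\end{theorem}

\begin{remark}
The case $\eps=1/2$ contains Theorem~1.1 of~\cite{AOG} in full, with absolute constants. Indeed, the hypothesis there is $Cn^{-1/2}(\log n)^{1/2}\le t\le1/2$, and for large $C$ this forces both $n\ge n_0$ and $t\ge n^{-1/2}$. An extension to $t=Cn^{-1/2}$ was suggested in~\cite{AOG}. The wider range above requires no extra argument.
\end{remark}

\subsection{Earlier work}

For deviations of the order of the mean in $G(n,p)$, the order of the log probability was found by Chatterjee~\cite{Cha} and by DeMarco and Kahn~\cite{DK}. The leading constant was then obtained in increasing ranges of $p$ by Chatterjee and Dembo~\cite{CD} together with Lubetzky and Zhao~\cite{LZ}, by Eldan~\cite{Eld}, by Cook and Dembo~\cite{CoD}, by Augeri~\cite{Aug}, and by Harel, Mousset and Samotij~\cite{HMS}.

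Goldschmidt, Griffiths and Scott~\cite{GGS} studied moderate deviations in $G(n,m)$ using a martingale representation and Freedman's inequalities. The only earlier proof of the theorem that we know, that of~\cite{AOG}, develops this method. It needs tail bounds for the degree and codegree sequences on all dyadic scales, and a separate treatment of large increments. Its lower bound also needs the conditional variances to stay large throughout the process. There are general inequalities for sparse polynomials, such as the recent one of Dai, He, Wang and Zhu~\cite{DHWZ}. For a cubic, however, their bound contains a term of order $b^3$ up to logarithms, which is too large here.

\subsection{An informal discussion of the proof}

For the upper bound we condition on the rare event at the outset, and then reveal the pairs of vertices one at a time. Let $q_e$ be the probability that the pair $e$ is an edge, given the past. The chain rule for relative entropy says that the total cost of moving the probabilities from $t$ to $q_e$ is $O(b)$. It follows that the centred adjacency matrix is a matrix of martingale differences plus a small correction. The gain is that, after conditioning, we only need estimates which hold with constant probability. Markov's inequality is enough for these.

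We make this decomposition twice. Moving the pairs with $q_e>2t$ into the correction gives the right variance. Moving only those with $q_e>2t^{1-\eps/4}$ gives the right powers of $\ell$. The two decompositions differ by a matrix of small operator norm, so we may use both at once.

The sequential use of the chain rule goes back to Marton~\cite{Mar}. The splitting into noise and drift is a discrete form of F\"ollmer's drift, see Lehec~\cite{Leh}, and Eldan~\cite{Eld} applied a continuous-time construction of this kind to triangle counts. The entropy of the conditioned graph is also central to the work on lower tails by Kozma and Samotij~\cite{KS} and by Kwan and Pham~\cite{KP}.

For the lower bound in the normal regime we find about $b$ commuting symmetries of $G(n,m)$, each of which reverses the sign of one part of the triangle count. We then ask that all these parts be positive. Exchanging pairs of vertices to create independent signs is a device from discrepancy theory, used for example by Bollob\'as and Scott~\cite{BS}. In the other three regimes we plant a subgraph, as in~\cite{AOG}.

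\subsection{Overview of the article}

Section~\ref{sec:aux} collects notation and standard inequalities. In Section~\ref{sec:cond} we decompose the conditioned graph. The upper bound of Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:conc} contains some closing remarks.

\section{Auxiliary results and inequalities}\label{sec:aux}

From now on $\eps$ is fixed, $n$ is large in terms of $\eps$, and $t$ and $b$ are as in Theorem~\ref{thm:main}. We write $x\lesssim y$ if $x\le Cy$ for a positive constant $C$ depending only on $\eps$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Set
\[
M:=M(b,t)\,,\qquad k:=b/\ell\qquad\text{and}\qquad \tau:=2t^{1-\eps/4}\,.
\]
Then $k\le 2b$, $k\le tn^2$ and
\[
M\,=\,\max\big\{b^{1/2}(tn)^{3/2},\ tk\min\{k,n\},\ k^{3/2}\big\}\,.
\]

\subsection{Standard inequalities}

For matrices as well as vectors, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the \emph{entrywise} norms. The operator norm is $\|\cdot\|_\op$, and it is at most $\|\cdot\|_2$. We use without comment that
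\[
|\tr XY|\le\min\big\{\|X\|_2\|Y\|_2,\ \|X\|_\infty\|Y\|_1\big\}\,,\qquad
|\tr XYZ|\le\|X\|_\op\|Y\|_2\|Z\|_2\,.
\]
The all-ones vector is $\one$, and $K$ is the adjacency matrix of $K_n$.

We quote two classical results. The Golden--Thompson inequality~\cite{Gol,Tho} states that
\begin{equation}\label{eq:GT}
\tr e^{X+Y}\,\le\,\tr(e^Xe^Y)
\end{equation}
for real symmetric matrices $X$ and $Y$. Bonami's inequality~\cite[Section~9.1]{OD} states that a polynomial $T$ of degree at most $2$ in independent uniform signs satisfies
\begin{equation}\label{eq:Bon}
\E T^4\,\le\,81\,(\E T^2)^2\,.
\end{equation}

We also note that a uniformly random $m'$-subset of an $N'$-set, where $m'\ge3$, contains $j\le3$ given elements with probability
\begin{equation}\label{eq:hyp}
\frac{(m')_j}{(N')_j}\,\in\,\left[\Big(1-\frac3{m'}\Big)\Big(\frac{m'}{N'}\Big)^j,\ \Big(\frac{m'}{N'}\Big)^j\right].
\end{equation}
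In particular,
\begin{equation}\label{eq:mean}
t^3(n)_3-6t^2n\,\le\,\E N_\triangle(G_m)\,\le\,t^3(n)_3\,.
\end{equation}

\subsection{Two lower bounds on $M$}

The next lemma will absorb our error terms. Its first part is also used in~\cite{AOG}.

\begin{lem}\label{lem:M}
We have $M\gtrsim bt^{3/2}n$ and $M\gtrsim b(\tau n)^{1/2}\log n\ge b\log n$.
\end{lem}

\begin{proof}
If $k\le n$ then $M\ge\NORMAL^{2/3}\,\STAR^{1/3}=bt^{4/3}n\ell^{-2/3}$. Otherwise $M\ge\HUB=btn/\ell$. As $\ell\lesssim t^{-1/4}$, the first bound follows.

For the second, note that $t^{-\eps}\le n^\eps\le tn$. Hence $1\le\tau n\le2(tn)^{5/4}$ and $\ell^{3/4}\log n\le(\log n)^{7/4}\lesssim(tn)^{1/8}$. Therefore
\[
b(\tau n)^{1/2}\log n\,\lesssim\,b(tn)^{3/4}\ell^{-3/4}\,=\,(\NORMAL\cdot\CLIQUE)^{1/2}\,\le\,M\,.\qedhere
\]
\end{proof}

\section{The conditioned random graph}\label{sec:cond}

Take the vertex set to be $\{1,\dots,n\}$. List the pairs $uv$ according to the residue of $u+v$ modulo $n$, breaking ties arbitrarily, so that the list consists of $n$ consecutive matchings. We write $f<e$ if the pair $f$ comes before $e$. We specify a symmetric matrix $X$ with zero diagonal by its entries $X_e$, one for each pair $e$.

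\begin{definition}
A random symmetric matrix $W$ with zero diagonal is a \emph{$p$-noise} if, for every pair $e$,
\[
|W_e|\le1\,,\qquad \E\big[W_e\bigm|(W_f)_{f<e}\big]=0\qquad\text{and}\qquad\E\big[|W_e|\bigm|(W_f)_{f<e}\big]\le p\,.
\]
\end{definition}

We first show that a conditioned random graph, once centred, is close to a noise. We then record how a noise typically behaves.

\subsection{The decomposition}\label{sec:dec}

Let $\mathcal E$ be a family of graphs with $m$ edges such that $\pr{G_m\in\mathcal E}\ge e^{-b}$. Let $G$ be a uniformly random member of $\mathcal E$, with adjacency matrix $A$, and put
\[
q_e\,:=\,\pr{A_e=1\mid (A_f)_{f<e}}\,.
\]
For a threshold $p\ge2t$ we have $A-tK=W+U+H$, where
\begin{equation}\label{eq:dec}
W_e:=(A_e-q_e)1_{q_e\le p}\,,\quad U_e:=(q_e-t)1_{q_e\le p}\,,\quad H_e:=(A_e-t)1_{q_e>p}\,.
\end{equation}

\begin{lem}\label{lem:dec}
The matrix $W$ is a $2p$-noise, and
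\[
\E\|U\|_2^2\,\lesssim\,pb\,,\qquad \E\|H\|_1\,\lesssim\,\frac{b}{\log(p/t)}\,.
\]
\end{lem}

\begin{proof}
Given $(A_f)_{f<e}$, the variable $W_e$ has mean $0$, and $|W_e|$ has mean $2q_e(1-q_e)1_{q_e\le p}\le2p$. So $W$ is a $2p$-noise.

For every outcome $G\in\mathcal E$ we have
\[
\prod_e\Big(\frac{q_e}{t}\Big)^{A_e}\Big(\frac{1-q_e}{1-t}\Big)^{1-A_e}
=\frac{|\mathcal E|^{-1}}{t^m(1-t)^{N-m}}
=\frac1{\pr{G_m\in\mathcal E}\,\pr{\mathrm{Bin}(N,t)=m}}\,.
\]
Since $m=tN$ is the mode of $\mathrm{Bin}(N,t)$, this is at most $(N+1)e^b\le e^{2b}$. Taking logarithms and then expectations gives
\begin{equation}\label{eq:ent}
\sum_e\E I(q_e)\,\le\,2b\,,\qquad\text{where}\quad I(q):=q\log\frac qt+(1-q)\log\frac{1-q}{1-t}\,.
\end{equation}
Now $I(t)=I'(t)=0$ and $I''(q)\ge1/q$. Integrating twice, we find that
\begin{align*}
I(q)&\,\ge\,(q-t)^2/(2p) &&\text{if } q\le p\,,\\
I(q)&\,\ge\,q\log(q/t)-q+t\,\ge\,\tfrac14\,q\log(p/t) &&\text{if } q>p\,.
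\end{align*}
The last step uses that $1-1/y\le\frac34\log y$ for $y\ge2$. Thus $U_e^2\le2pI(q_e)$, and the conditional mean of $|H_e|$ is at most $(q_e+t)1_{q_e>p}\le8I(q_e)/\log(p/t)$. Now sum over $e$ and apply~\eqref{eq:ent}.
\end{proof}

\subsection{Properties of a noise}

\begin{lem}\label{lem:noise}
Let $W$ be a $p$-noise with $pn\ge1$, and let $Y$ be $W^2$ with its diagonal replaced by zeros. Then
\begin{enumerate}
\item[(i)] $\E\|Y\|_2^2\le p^2n^3$ and $\E\|KW\|_2^2\le pn^3$,
\item[(ii)] $\E(\tr W^3)^2\lesssim p^3n^3$ and $\E(\tr KW^2)^2\lesssim p^2n^3$,
\item[(iii)] $\E\|Y\|_\infty\lesssim p^2n+\log n$,
\item[(iv)] $\E\|W\|_\op\lesssim(pn)^{1/2}\log n$.
\end{enumerate}
\end{lem}

\begin{proof}
For a non-empty set $F$ of pairs let $W_F:=\prod_{e\in F}W_e$. Conditioning on the entries before the last pair of $F$, and using induction, we get
\begin{equation}\label{eq:prod}
\E W_F=0\qquad\text{and}\qquad\E W_F^2\le\E|W_F|\le p^{|F|}\,.
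\end{equation}
So if $F_1,\dots,F_j$ are disjoint sets of size $i\ge1$, then
\begin{equation}\label{eq:orth}
\E(W_{F_1}+\dots+W_{F_j})^2\,\le\,jp^i\,.
\end{equation}

(i) Apply~\eqref{eq:orth} to each entry $Y_{uv}=\sum_wW_{uw}W_{wv}$ with $u\ne v$, and to each entry $(KW)_{uv}=\sum_{w\ne u}W_{wv}$.

(ii) We have $\tr W^3=6\sum_eW_eZ_e$, where $Z_e$ is the sum of $W_fW_g$ over the triangles $\{e,f,g\}$ of $K_n$ in which $e$ comes last. The terms $W_eZ_e$ are martingale differences, and so they are orthogonal. By~\eqref{eq:orth}, each has second moment at most $p\,\E Z_e^2\le p^3n$. In the same way $\tr KW^2=2\sum_eW_eZ'_e$, where $Z'_e$ is the sum of $W_f$ over the pairs $f<e$ which meet $e$. Here each term has second moment at most $2p^2n$.

(iii) As $2^y\le1+y$ on $[0,1]$, for $u\ne v$ we have
\[
\E\,2^{|Y_{uv}|}\,\le\,\E\prod_{w\ne u,v}\big(1+|W_{uw}W_{wv}|\big)\,\le\,(1+p^2)^n\,,
\]
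where we expanded the product and used~\eqref{eq:prod}. Hence $\E\,2^{\|Y\|_\infty}\le n^2e^{p^2n}$, and Jensen's inequality gives the claim.

(iv) We use the method of Ahlswede and Winter~\cite{AW}. Write $W=X_1+\dots+X_n$, where $X_i$ is the part of $W$ on the $i$th matching. Then $X_i^2$ is diagonal, with entries of the form $W_e^2$ or $0$, and $\|X_i\|_\op\le1$. Let $\lambda=\pm(pn)^{-1/2}$. Since $e^y\le1+y+y^2$ on $[-1,1]$, we have
\[
\E\big[e^{\lambda X_i}\bigm|X_1,\dots,X_{i-1}\big]\,\preceq\,(1+\lambda^2p)\,\mathrm{Id}\,=\,(1+1/n)\,\mathrm{Id}
\]
in the positive semidefinite order. By~\eqref{eq:GT},
\[
\E\tr e^{\lambda(X_1+\dots+X_i)}\,\le\,(1+1/n)\,\E\tr e^{\lambda(X_1+\dots+X_{i-1})}\,,
\]
and so $\E\tr e^{\lambda W}\le3n$. Adding the bounds for the two signs of $\lambda$ gives $\E e^{|\lambda|\|W\|_\op}\le6n$. Jensen's inequality completes the proof.
\end{proof}

\section{Triangle counts in $G(n,m)$ -- the upper bound}\label{sec:upper}

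We prove the upper bound in the following form.

\begin{prop}\label{prop:upper}
There is a constant $C=C(\eps)$ such that every family $\mathcal E$ of graphs with $m$ edges satisfying $\pr{G_m\in\mathcal E}\ge e^{-b}$ contains a graph $G$ with $D_\triangle(G)\le CM$.
\end{prop}

The family $\{G:D_\triangle(G)>CM\}$ contains no such graph. It must therefore have probability less than $e^{-b}$, which gives $\DEV_\triangle(b,t)\le CM$. We now prove the proposition.

\subsection{Choosing the graph}

Let $G$ and $A$ be as in Section~\ref{sec:dec}, and put $B:=A-tK$. Applying~\eqref{eq:dec} with the thresholds $2t$ and $\tau$ gives, respectively,
\[
B\,=\,W+U+H\qquad\text{and}\qquad B\,=\,W'+U'+H'\,.
\]
Set $S:=U+H$, $S':=U'+H'$ and $R:=S-S'=W'-W$. We claim that each of the following bounds holds for the expectation of its left hand side:
\begin{gather}
\|U\|_2^2\lesssim tb\,,\qquad\|H\|_1\lesssim b\,,\qquad\|U'\|_2^2\lesssim\tau b\,,\qquad\|H'\|_1\lesssim k\,,\label{eq:a}\\
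\|S\|_2^2\lesssim b\,,\qquad\|S'\|_2^2\lesssim k\,,\qquad\|R\one\|_2^2\lesssim b\,,\label{eq:b}\\
\|Y\|_2\lesssim tn^{3/2}\,,\qquad\|Y\|_\infty\lesssim t^2n+\log n\,,\qquad\|KW\|_2\lesssim t^{1/2}n^{3/2}\,,\label{eq:c}\\
|\tr W^3|+t\,|\tr KW^2|\lesssim(tn)^{3/2}\,,\qquad\|W\|_\op+\|R\|_\op\lesssim(\tau n)^{1/2}\log n\,.\label{eq:d}
\end{gather}
Here $Y$ is again the off-diagonal part of $W^2$.

Line~\eqref{eq:a} is Lemma~\ref{lem:dec}, since $\log(\tau/t)\ge\eps\ell/4$. The first two bounds of~\eqref{eq:b} follow, because $H$ and $H'$ have entries in $[-1,1]$ and $\tau\ell\lesssim1$. The entries $R_e=(A_e-q_e)1_{2t<q_e\le\tau}$ are martingale differences, so $\E\|R\one\|_2^2=\E\|R\|_2^2=\E\|S-S'\|_2^2\lesssim b$. Lines~\eqref{eq:c} and~\eqref{eq:d} follow from Lemma~\ref{lem:noise}, applied to the $4t$-noise $W$ and the $2\tau$-noise $W'$.

There are twelve non-negative random variables in this list. By Markov's inequality, with positive probability none of them exceeds $20$ times its mean. We may therefore fix a graph $G\in\mathcal E$ for which \eqref{eq:a}--\eqref{eq:d} all hold. The rest of the proof is deterministic.

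We expand $N_\triangle(G)=\tr(tK+B)^3$, as in the spectral approach of Neeman, Radin and Sadun~\cite{NRS}. The off-diagonal entries of $K^2$ are all equal, while $B$ has zero diagonal and its entries sum to zero. Hence $\tr K^2B=0$. Since $\tr K^3=(n)_3$, it follows from~\eqref{eq:mean} that
\[
D_\triangle(G)\,\le\,\tr B^3\,+\,3t\tr KB^2\,+\,6t^2n\,.
\]
As $t^2n\le M$, it remains to show that $\tr B^3\lesssim M$ and $t\tr KB^2\lesssim M$.

\subsection{Controlling $\tr B^3$}

Since $S$ has zero diagonal, $\tr W^2S=\tr YS$. Thus
\[
\tr B^3\,=\,\tr W^3+3\tr YU+3\tr YH+3\tr WS^2+\tr S^3\,.
\]
The first term is $O(M)$ by~\eqref{eq:d}. For the next three, Lemma~\ref{lem:M} gives
\begin{align*}
\tr YU&\,\le\,\|Y\|_2\|U\|_2\,\lesssim\,b^{1/2}(tn)^{3/2}\,\le\,M\,,\\
\tr YH&\,\le\,\|Y\|_\infty\|H\|_1\,\lesssim\,b(t^2n+\log n)\,\lesssim\,M\,,\\
\tr WS^2&\,\le\,\|W\|_\op\|S\|_2^2\,\lesssim\,b(\tau n)^{1/2}\log n\,\lesssim\,M\,.
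\end{align*}
For the last term we pass to the second decomposition:
\begin{align*}
\tr S^3&\,=\,\tr (S')^3+\tr RS^2+\tr RSS'+\tr R(S')^2\\
&\,\le\,\|S'\|_2^3+\|R\|_\op\big(\|S\|_2+\|S'\|_2\big)^2\,\lesssim\,k^{3/2}+b(\tau n)^{1/2}\log n\,\lesssim\,M\,.
\end{align*}

\subsection{Controlling $t\tr KB^2$}

We have
\[
\tr KB^2\,=\,\tr KW^2+2\tr KWS+\tr KS^2\,.
\]
By~\eqref{eq:d}, $t\tr KW^2\lesssim M$. Next,
\[
t\tr KWS\,\le\,t\|KW\|_2\|S\|_2\,\lesssim\,b^{1/2}(tn)^{3/2}\,\le\,M\,.
\]
Finally, $\tr KS^2=\|S\one\|_2^2-\|S\|_2^2\le\|S\one\|_2^2$, and $S=R+U'+H'$. We have $\|U'\one\|_2^2\le n\|U'\|_2^2$ and
\[
\|H'\one\|_2^2\,\le\,\|H'\one\|_1\|H'\one\|_\infty\,\le\,\|H'\|_1\min\{\|H'\|_1,n\}\,.
\]
Using $\tau\le2t^{1/2}$ and Lemma~\ref{lem:M}, we conclude that
\[
t\tr KS^2\,\lesssim\,tb+t\tau nb+tk\min\{k,n\}\,\lesssim\,M\,.
\]
This proves Proposition~\ref{prop:upper}.\qed

\section{Triangle counts in $G(n,m)$ -- the lower bound}\label{sec:lower}

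In this section $A$ is the adjacency matrix of the unconditioned graph $G_m$, and $D:=D_\triangle(G_m)$. It is enough to raise the mean of $D$ by a mild change of measure.

\begin{prop}\label{prop:lower}
There is a function $\phi=\phi(G_m)$ such that
\[
0\le\phi\le e^{b/3}\,,\qquad\E\phi=1\qquad\text{and}\qquad\E[\phi D]\gtrsim M\,.
\]
\end{prop}

To deduce the lower bound we argue as~\cite{AOG} does for planted subgraphs. Choose $c=c(\eps)>0$ with $\E[\phi D]\ge2cM$. We always have
\[
D\,\le\,\tr A^3\,\le\,\|A\|_2^3\,\le\,t^{3/2}n^3\,\le\,n^{3/2}M\,\le\,e^{b/2}M\,,
\]
and so $2cM\le\E[\phi D]\le cM+e^{5b/6}M\,\pr{D>cM}$. Hence $\pr{D>cM}\ge ce^{-5b/6}$. This exceeds $e^{-b}$ for large $n$, because $b\ge3\log n$. Thus $\DEV_\triangle(b,t)>cM$.

We prove Proposition~\ref{prop:lower} first in the normal regime and then in the other three.

\subsection{The normal regime}

Suppose that $M=b^{1/2}(tn)^{3/2}$. Lemma~\ref{lem:M} then gives $b\lesssim n$ and $b\lesssim(tn)^3$. Put
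\[
r:=\lfloor\min\{b,n\}/6\rfloor\asymp b\qquad\text{and}\qquad s:=\lfloor n/(6r)\rfloor\asymp n/r\,.
\]
Fix disjoint vertex sets $P_1,\dots,P_r$ of size $s$, with union $P$, and give each $u\in P$ its own twin $u'\notin P$. Let $V_0$ be the set of these $2rs\le n/3$ vertices. Split the other vertices into sets $V_1$ and $V_2$, each of size at least $n/4$.

For $u\in P$ and $v\notin V_0$ define
\[
y_{uv}:=A_{uv}-A_{u'v}\qquad\text{and}\qquad z_{uv}:=A_{uv}+A_{u'v}\,.
\]
The \emph{switch} at $(u,v)$ exchanges the values of $A_{uv}$ and $A_{u'v}$. It preserves the law of $G_m$, reverses the sign of $y_{uv}$ and fixes $z_{uv}$. With the convention $\sgn0=0$, we set
\[
T_j\,:=\sum_{u\in P_j,\,v\in V_1,\,w\in V_2}y_{uv}A_{vw}y_{uw}\qquad\text{and}\qquad\phi\,:=\,\prod_{j=1}^r(1+\sgn T_j)\,.
\]

\begin{lem}\label{lem:switch}
We have $\E\phi=1$ and $\E[\phi D]=3\sum_{j=1}^r\E|T_j|$.
\end{lem}

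\begin{lem}\label{lem:T}
For each $j$ we have $\E|T_j|\gtrsim(t^3n^3/r)^{1/2}$.
\end{lem}

Together these give $\E[\phi D]\gtrsim r^{1/2}(tn)^{3/2}\gtrsim M$. As $0\le\phi\le2^r\le e^{b/3}$, this proves Proposition~\ref{prop:lower} in the normal regime.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $\sigma_j$ perform all the switches at $(u,v)\in P_j\times V_1$. The maps $\sigma_j$ are commuting involutions which preserve the law of $G_m$. Moreover, $\sigma_j$ reverses the sign of $T_j$ and fixes $T_i$ for $i\ne j$.

Let $\bar D$ be the conditional expectation of $D$ given $A_e$ for all pairs $e\not\subseteq V_0$. These entries determine $\phi$, so $\E[\phi D]=\E[\phi\bar D]$. Given these entries, $G_m[V_0]$ is uniform among the graphs with a certain number of edges, and no switch changes that number.

We claim that $L:=\bar D-3\sum_iT_i$ is invariant under every $\sigma_j$. To see this, sort the triangles by their position.
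\begin{itemize}
\item Triangles with no vertex or three vertices in $V_0$ make an invariant contribution to $\bar D$.
\item The contribution of triangles with two vertices in $V_0$ depends only on the density of $G_m[V_0]$ and on the number of neighbours in $V_0$ of each $v\notin V_0$. These are invariant.
\item The number of triangles with one vertex in $V_0$ and two in the same set $V_i$, where $i\in\{1,2\}$, is invariant. This is because $\sigma_j$ only permutes the neighbourhoods in $V_i$ of the vertices of $V_0$.
\item Since $2(A_{uv}A_{uw}+A_{u'v}A_{u'w})=z_{uv}z_{uw}+y_{uv}y_{uw}$, the number of labelled triangles which meet all of $V_0$, $V_1$ and $V_2$ is
\[
3\sum_{u\in P,\,v\in V_1,\,w\in V_2}z_{uv}A_{vw}z_{uw}\,+\,3\sum_iT_i\,.
\]
The first sum is invariant.
\end{itemize}
This proves the claim.

Now average over the $2^r$ compositions of the maps $\sigma_j$. This preserves expectations, and it turns $\phi$, $\phi L$, $\phi T_j$ and $T_j$ into $1$, $L$, $|T_j|$ and $0$, respectively. Hence $\E\phi=1$, $\E[\phi L]=\E L=\E\bar D=0$ and $\E[\phi T_j]=\E|T_j|$. The lemma follows.
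\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
Let $Z:=\sum|y_{uv}|A_{vw}|y_{uw}|$ be the number of non-zero terms of $T_j$. Condition on all the values $|y_{uv}|$ and on the graph induced on $V_1\cup V_2$. As each single switch preserves the law of $G_m$, the non-zero $y_{uv}$ are now independent uniform signs. So $T_j$ is a sum of $Z$ distinct products of two signs. Applying~\eqref{eq:Bon} and removing the conditioning, we get
\[
\E T_j^2=\E Z\qquad\text{and}\qquad\E T_j^4\le81\,\E Z^2\,.
\]

Let $\mu:=s|V_1||V_2|t^3\asymp t^3n^3/r$. Since $r\lesssim(tn)^3$ and $r\le n$, we have $\mu\gtrsim1$ and $\mu\gtrsim t^3n^2\ge t^2n$. Each term of $Z$ equals $1$ with probability $4(m)_3(N-m)_2/(N)_5\gtrsim t^3$, so $\E Z\gtrsim\mu$.

As $|y_{uv}|\le A_{uv}+A_{u'v}$, a product of $i$ distinct factors of the form $|y_{uv}|$ or $A_{vw}$ has mean at most $(2t)^i$. Two triples $(u,v,w)$ involve three distinct factors if they are equal, five if they differ in exactly one coordinate, and six otherwise. Therefore
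\[
\E Z^2\,\lesssim\,\mu+\mu t^2n+\mu^2\,\lesssim\,\mu^2\,.
\]
By H\"older's inequality, $\E|T_j|\ge(\E T_j^2)^{3/2}(\E T_j^4)^{-1/2}\gtrsim\mu^{1/2}$.
\end{proof}

\subsection{The star, hub and clique regimes}

Now suppose that $M$ equals $tk\min\{k,n\}$ or $k^{3/2}$. As $M\ge(tn)^{3/2}\ge n^{3\eps/2}$, the number $k$ is large. For a graph $\Gamma\subseteq K_n$ with $h$ edges and degrees $d_v$, define
\[
g(\Gamma)\,:=\,\frac{3t}8\sum_vd_v(d_v-1)\,+\,\frac18N_\triangle(\Gamma)\,-\,\frac{12th^2}n\,.
\]

\begin{lem}\label{lem:plant}
If $h\le k/6$ and $g(\Gamma)\ge0$, then
\[
\pr{\Gamma\subseteq G_m}\ge e^{-b/3}\qquad\text{and}\qquad\E[D\mid\Gamma\subseteq G_m]\,\ge\,\tfrac12g(\Gamma)-12t^2n\,.
\]
\end{lem}

\begin{proof}
We have $h\le tn^2/6\le m/2$, so the probability is $(m)_h/(N)_h\ge(t/2)^h\ge t^{2h}\ge e^{-b/3}$.

Given that $\Gamma\subseteq G_m$, the other edges form a uniformly random set of density $\rho:=(m-h)/(N-h)\in[t/2,t]$. Let $Q:=\rho K+(1-\rho)A_\Gamma$, where $A_\Gamma$ is the adjacency matrix of $\Gamma$. By~\eqref{eq:hyp}, the conditional mean of $N_\triangle(G_m)$ is at least $(1-6/m)\tr Q^3$. Writing $\delta:=t-\rho=(1-\rho)h/N$, we have
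\[
\tr Q^3=(\rho^3+3\rho^2\delta)(n)_3+3\rho(1-\rho)^2\sum_vd_v(d_v-1)+(1-\rho)^3N_\triangle(\Gamma)\,.
\]
Here $\rho^3+3\rho^2\delta\ge t^3-3t\delta^2$ and $\delta^2(n)_3\le4h^2/n$. So $\tr Q^3\ge t^3(n)_3+g(\Gamma)$. The lemma now follows from~\eqref{eq:mean}, since $6t^3(n)_3/m\le12t^2n$.
\end{proof}

Since $t^2n\le n^{-1/2}M$, it suffices to find $\Gamma$ with $h\le k/6$ and $g(\Gamma)\gtrsim M$. We may then take $\phi:=1_{\Gamma\subseteq G_m}/\pr{\Gamma\subseteq G_m}$.

\textbf{A star or a hub:} If $M=tk\min\{k,n\}$, let $\Gamma$ be a complete bipartite graph with parts of sizes
\[
a:=\lceil k/(100n)\rceil\qquad\text{and}\qquad d:=\lfloor\min\{k,n\}/12\rfloor\,.
\]
We have $a=1$ if $k\le n$, and $a\le2k/n$ otherwise. In both cases $h=ad$ satisfies $k\lesssim h\le k/6$. Also $a\le n/100$, because $k\le n^2/2$. So $\Gamma$ fits in $K_n$, and
\[
g(\Gamma)\,\ge\,th\Big(\frac38(d-1)-\frac{12d}{100}\Big)\,\gtrsim\,thd\,\gtrsim\,M\,.
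\]

\textbf{A clique:} If $M=k^{3/2}$, let $\Gamma$ be a clique on $j:=\lfloor k^{1/2}/30\rfloor\le n/30$ vertices. Then $h\le j^2/2\le k/6$ and
\[
g(\Gamma)\,\ge\,\frac{(j)_3}8-\frac{3tj^4}n\,\ge\,\frac{(j)_3}8-\frac{j^3}{20}\,\gtrsim\,M\,.
\]

This completes the proof of Proposition~\ref{prop:lower}, and with it the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:conc}

Each of the four causes can be seen in the proof of the upper bound. The normal term comes from the interaction of the noise with the correction, in $\tr YU$ and $t\tr KWS$. The clique term is $\|S'\|_2^3$. The star and hub terms are the two bounds on $t\|H'\one\|_2^2$.

The main use of the hypothesis $t\ge n^{-1+\eps}$ is in the choice of $\tau$. We need $\log(\tau/t)$ to be of order $\ell$, and we need $(\tau n)^{1/2}$ to be somewhat smaller than $(tn)^{3/4}$. These requirements conflict when the average degree is $n^{o(1)}$.

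\begin{question}
Is there a constant $C$ such that $\DEV_\triangle(b,t)$ has order $M(b,t)$ whenever $(\log n)^C/n\le t\le1/2$ and $3\log n\le b\le tn^2\ell$?
\end{question}

\end{document}
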